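\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\epsilon}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\vbp}{v_{BP}}
\newcommand{\vbphat}{\hat{v}_{BP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}

\title{The Price of Active Block Producers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block producer is {\em active} if it has a private valuation for
blocks, for example because of MEV. Bahrani, Garimidi, and Roughgarden
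proved that a standard transaction fee mechanism has no welfare
guarantee if it is incentive-compatible for users and for an active
block producer. They asked what must be added to the model to escape
this conclusion. This paper determines how much welfare can be recovered
in the worst case, and gives simple additions that recover it.

For blocks that hold any $m$ transactions, we give a prior-free
mechanism that guarantees half of the optimal welfare in expectation.
Truthfulness is a dominant strategy for users, and also for a block
producer that has an arbitrary nonnegative valuation and can inject fake
bids. For every downward-closed family of blocks with at most $m$
transactions, we obtain the guarantee $1/(\ln m+3)$. Both guarantees are
optimal up to lower-order terms among {\em all} permissionless protocols
that do not mint money: none does better in any Bayes--Nash equilibrium,
even with a known prior, multiple rounds, cryptography, or trusted
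hardware. Our mechanisms use randomization and censorship-resistant
bids, and we prove that a dominant-strategy mechanism needs both to have
any guarantee.
\end{abstract}

\section{Introduction}

\subsection{Fee Mechanisms and Active Block Producers}

A {\em transaction fee mechanism (TFM)} decides which pending
transactions enter the next block of a blockchain and what their senders
pay. It must contend with two kinds of strategic behavior. Users can
misreport their values. The {\em block producer (BP)} can deviate from
the intended choice of block, and can submit transactions of its own
under fresh identities. A TFM that is robust to the first kind of
behavior is called {\em DSIC}, and one that is robust to the second is
called {\em BPIC}.

Most of the theory of TFMs assumes that a BP cares only about fees. In
practice, a BP also profits from the contents of its block, through
arbitrage, liquidations, and other forms of maximal extractable value
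(MEV)~\cite{daian}. Bahrani, Garimidi, and Roughgarden~\cite{bgr23}
modeled such an {\em active} BP by giving it a private valuation for
blocks. They showed that a DSIC and BPIC mechanism in the standard
format can then charge users nothing, and cannot guarantee any positive
fraction of the optimal welfare.

\subsection{What Should Be Added, and What Can It Achieve?}

The paper~\cite{bgr23} ends by asking for minimal additions to its model
that restore incentive-compatibility for all parties. The candidates it
names include encrypted mempools, trusted hardware, order flow auctions,
and competition among BPs. Another option is to abandon dominant
strategies and rely on equilibrium behavior.

This raises two questions. Is there an extension of the model in which
DSIC and BPIC mechanisms have good welfare for {\em arbitrary} BP
valuations? And how much of the loss is an artifact of a particular
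design space and solution concept? An impossibility result for one
format cannot answer the second question, because it may be evaded by
the next proposal. What is needed is a bound that applies to every
protocol and every equilibrium.

\subsection{Overview of Results}

We answer both questions with matching bounds. The table shows the
fraction of the optimal welfare that can be guaranteed, where $m$ is the
maximum number of transactions in a block and $H_k=\sum_{i=1}^k 1/i$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Feasible blocks & Our DSIC and BPIC mechanisms & Limit for all protocols\\
\hline
Any $m$ transactions & $1/2$ & $1/2+O(m^{-1/5})$\\
Downward-closed & $1/(H_{m-1}+2)$ & $1/(\ln m-O(\ln\ln m))$
\end{tabular}
\end{center}

The mechanisms (Theorems~\ref{t:half} and~\ref{t:log}) use three
ingredients. First, bids are recorded where the BP cannot erase them,
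for example by an inclusion-list committee~\cite{focil}, and the
validity of a block may depend on them. (The general payment and burning
rules of~\cite{bgr23} already have access to all bids.) Second, the BP
reports information about its valuation. Third, there is a public coin.
No prior, bid privacy, or second BP is needed. The mechanism for the
first row is fully efficient when the BP is passive, and it can be tuned
to be nearly efficient when MEV occupies a small part of the block
(Remark~\ref{rem:small}).

The impossibility result (Theorem~\ref{t:all}) applies to an arbitrary
game among the users and the BP, designed with knowledge of the prior,
and to the best equilibrium of that game. Its main step shows that, when
the number of users is sufficiently uncertain, a protocol must charge
users what their blockspace would be worth to a BP that impersonates
them. The users then face a public goods problem, and cannot raise the
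money. In our instance for the first row, the optimal block typically
consists of user transactions, and yet users receive a vanishing
fraction of the blockspace in every equilibrium of every protocol.

Finally, Theorem~\ref{t:necessary} shows that a DSIC and BPIC mechanism
has no positive guarantee if it is deterministic, or if the BP can
discard all bids for free. Both statements hold even when the BP reports
its entire valuation.

Like the impossibility results in~\cite{bgr23}, our results concern
unilateral deviations. Our mechanisms are not collusion-proof, and they
do not protect against fake bids by users, although a sealed-bid variant
does (Remark~\ref{rem:sealed}).

\subsection{Related Work}

\paragraph{Mechanisms for MEV.}
The closest work is the conference version~\cite{bgr24}
of~\cite{bgr23}. It adds a model in which searchers build bundles around
individual user transactions. Its SAKA mechanism is deterministic,
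incentive-compatible, and sybil-proof, and obtains roughly half of the
optimal welfare when transactions are small. That paper also shows that
one half is optimal for deterministic, DSIC, and sybil-proof mechanisms
in its model. Our mechanisms instead address the original model, in
which the BP's valuation can have arbitrary complementarities across the
whole block, and our negative result allows randomization, priors, and
arbitrary equilibria. Boost+~\cite{boost} uses trusted hardware and
VCG-style refunds to make bidding truthful for builders and, in some
cases, for searchers. Shi et al.~\cite{otter} design an MEV-resilient
automated market maker under censorship resistance, and prove an
impossibility result without it.

\paragraph{Fee mechanisms with passive producers.}
Roughgarden~\cite{r21} introduced the incentive properties on which this
literature is based, including robustness to a BP's fake bids.
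Impossibility results involving collusion appear in~\cite{cs23,crs24}.
Shi, Chung, and Wu~\cite{scw23} study a model in which the BP can add
bids but not remove them, and Ganesh, Thomas, and
Weinberg~\cite{gtw24} allow the BP to send advice to the mechanism. We
use both of these modeling ideas.

\paragraph{Techniques.}
The vulnerability of the VCG mechanism to fake bids was studied by Yokoo
et al.~\cite{ysm04}. Two of our rules are VCG mechanisms on restricted
ranges. The third resembles a single-price clock auction;
see~\cite{cgs22} for logarithmic welfare guarantees for clock auctions
with a non-strategic seller. Adding fake bids one at a time and summing
the resulting inequalities is an argument used in~\cite{cs23}, and a
harmonic version of it appears in Pan et
al.~\cite[Lemma~1]{pan}. Those arguments concern ex post incentives, and
Pan et al.\ show that their characterization of sybil-proof mechanisms
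fails in the Bayesian setting. Our Lemma~\ref{l:fake} chooses the prior
so that the harmonic sum is an expectation, which allows it to be
combined with Bayesian incentive constraints. We then apply Myerson's
virtual values~\cite{m81} and the free-riding phenomenon of Mailath and
Postlewaite~\cite{mp90}. Harmonic losses are familiar from cost
sharing~\cite{dmrs} and from auctions among groups~\cite{daos}, where
each group is required to cover a cost. No such requirement is imposed
here: it arises from the BP's incentives.

\section{The Model}\label{s:model}

We follow the model of~\cite{bgr23}, with the BP's fake bids made
explicit and with a larger class of mechanisms.

\subsection{Players and Welfare}

\paragraph{Blocks.}
There is a finite set $T$ of possible transactions and a publicly known
{\em blockset} $\blocks\sse 2^T$, whose members are called {\em
blocks}.\footnote{The order of a block's transactions can be left to the
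BP, whose value for a set is then its value for the best ordering.}
Except in Remark~\ref{rem:general}, $\blocks$ is downward-closed and
contains every singleton. We write $m$ for the maximum size of a block.
The main example is the {\em size-limit blockset}
$\{B\sse T: |B|\le m\}$. Other downward-closed blocksets can express
transaction sizes, multiple resources, and conflicts between
transactions.

\paragraph{Users.}
Each transaction $t$ in a set $N\sse T$ belongs to a distinct user, who
has a private value $v_t\ge 0$ for its inclusion. A user's utility is
the value it receives minus its payment.

\paragraph{The block producer.}
The BP has a private valuation $\vbp:\blocks\to\mathbb{R}_{\ge 0}$, and
is {\em passive} if $\vbp$ is constant. (The impossibility results
of~\cite{bgr23} hold for nonnegative valuations.) The BP can create any
transaction in $T\sm N$. It can supply such a transaction openly, or
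submit it with a bid as though it came from a user, in which case we
call it {\em fake}. The system is {\em permissionless} in that it does
not know $N$ and cannot recognize a fake. The BP's utility is $\vbp(B)$
minus its net payment, including the payments of its fakes. All parties
are risk-neutral.

\paragraph{Welfare.}
The welfare of a block is $W(B)=\vbp(B)+\sum_{t\in B\cap N}v_t$, and
$\OPT=\max_{B\in\blocks}W(B)$. We use the bound
\begin{equation}\label{eq:opt}
\OPT\le M+U,\qquad\text{where}\quad
M=\max_{B\in\blocks}\vbp(B),\qquad
U=\max_{B\in\blocks}\sum_{t\in B\cap N}v_t.
\end{equation}

\subsection{Mechanisms and Incentive-Compatibility}

\begin{definition}[Mechanism]\label{d:mech}
A {\em mechanism} receives a set $S\sse T$ of submitted transactions, a
bid $b_t\ge0$ for each $t\in S$, and a reported BP valuation $\vbphat$.
It outputs, possibly at random, a block $B\in\blocks$, a fee $p_t$ for
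each $t\in S$, and a payment $q\in\mathbb{R}$ by the BP. We require that
$0\le p_t\le b_t$ for $t\in B$, that $p_t=0$ for $t\notin B$, and that
$q+\sum_{t\in S}p_t\ge 0$.
\end{definition}

The amount $q+\sum_t p_t$ is burned, so the last condition says that no
money is minted. The set $S$ consists of $N$ and the fakes. Transactions
in $B\sm S$ are supplied openly by the BP and must carry its signature.
For $X\sse T$, we write $b(X)=\sum_{t\in X\cap S}b_t$.

\begin{definition}[DSIC]
A mechanism is {\em dominant-strategy incentive-compatible (DSIC)} if,
for every BP report and all bids of other transactions, bidding
$b_t=v_t$ maximizes the expected utility of user~$t$.
\end{definition}

\begin{definition}[BPIC]
A mechanism is {\em incentive-compatible for the block producer (BPIC)}
if, for every $N$, all user bids, and every $\vbp$, reporting $\vbp$ and
submitting no fakes gives the BP an expected utility that is
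nonnegative and is at least that of every other choice of report, fakes,
and fake bids.
\end{definition}

Thus the BP may see all bids before it acts. A DSIC and BPIC mechanism
has {\em guarantee} $\rho$ if truthful behavior gives
$\Ex[W(B)]\ge\rho\cdot\OPT$ for every $N$ and all valuations.

A deterministic mechanism is {\em monotone} if an included transaction
remains included when its bid increases. The {\em critical bid} of an
included transaction is the infimum of the bids at which it would be
included, with all other inputs fixed. By Myerson's lemma~\cite{m81}, a
monotone mechanism that charges critical bids is DSIC. Our mechanisms
break ties using fixed orders on transactions and on blocks.

\section{DSIC and BPIC Mechanisms with Welfare Guarantees}\label{s:pos}

\subsection{Is It Enough to Ask the BP for Its Valuation?}

Once the BP can report a valuation, the obvious candidate is the VCG
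mechanism. It fails because the BP can support a transaction twice, once
as its sender and once as the BP.

\begin{example}[VCG Is Not BPIC]\label{ex:vcg}
Let $m=1$, let one user bid $100$, and let the BP have value $1$ for its
own transaction $f$ and $0$ for the other blocks. The BP submits $f$
with bid $200$ and also reports value $200$ for the block $\{f\}$. Then
$f$ is included. Neither report is pivotal, so both VCG payments are
zero.
\end{example}

The rules below prevent this attack by ensuring that a fake costs the BP
at least as much as it saves.

\subsection{Half of the Welfare Under a Size Limit}

\begin{theorem}[Size-Limit Blocksets]\label{t:half}
For every size-limit blockset, there is a DSIC and BPIC mechanism with
guarantee $1/2$. It is a lottery over two deterministic DSIC and BPIC
mechanisms, and it attains $\OPT$ when the BP is passive.
\end{theorem}

One of the two mechanisms gives priority to the BP and the other to the
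users.

\begin{definition}[BP-First Rule]
Among the blocks that maximize $\vbphat$, choose one that maximizes
$b(B)$. Charge each transaction in $B\cap S$ its critical bid, and set
$q=0$.
\end{definition}

\begin{definition}[Top-$k$ Rule]
Suppose that every set of at most $k$ transactions is a block. Let $E$
consist of the $\min\{k,|S|\}$ highest bidders, and let $r$ be the
highest bid in $S\sm E$ (or $0$ if $E=S$). Call a block $B$ {\em
admissible} if $B\cap S\sse E$. Choose an admissible block that
maximizes $\vbphat(B)+b(B)$. Charge each transaction in $B\cap S$ its
critical bid, and set $q=b(E\sm B)$.
\end{definition}

\paragraph{Discussion.}
In the top-$k$ rule, the BP may omit a top bidder by burning its bid,
but may not include a lower bidder. All fees are burned in both rules.
The theorems of~\cite{bgr23} do not apply because fees depend on the
BP's report and admissibility depends on the bids. Since each rule is
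DSIC and BPIC by itself, the coin that selects between them can be
announced in advance.

\begin{lemma}[BP-First Rule]\label{l:bpfirst}
The BP-first rule is DSIC and BPIC, and its welfare is at least $M$.
\end{lemma}

\begin{proof}
The set of candidate blocks does not depend on the bids. Raising $b_t$
increases the objective of all candidates containing $t$ equally and
leaves the others unchanged. The rule is therefore monotone, and hence
DSIC. A truthful BP receives value $M$ and pays nothing. No deviation
gives it a larger value or a negative payment.
\end{proof}

\begin{lemma}[Top-$k$ Rule]\label{l:top}
The top-$k$ rule is DSIC and BPIC, and its welfare is at least the sum
of the $\min\{k,|N|\}$ highest user values.
\end{lemma}

\begin{proof}
An included bidder $t$ belongs to $E$. Raising $b_t$ does not change $E$
or the admissible blocks, so the rule is monotone as in
Lemma~\ref{l:bpfirst}. Every critical bid is at least $r$, since a
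member of $E$ that bids less than $r$ leaves $E$. Under truthful
behavior, the rule maximizes $W$ over the admissible blocks, one of
which is $E$. This proves the welfare bound.

For BPIC, fix the user bids and let $E$ be computed without fakes. Since
$b(B)=b(E)-b(E\sm B)$ for admissible $B$, the truthful utility of the BP
is
\begin{equation}\label{eq:topu}
\max_{B\in\blocks:\ B\cap N\sse E}\ \{\vbp(B)-b(E\sm B)\}.
\end{equation}
Taking $B=E$ shows that this is nonnegative.

Now let the BP make any report and submit any set $F$ of fakes, and let
$E'$, $r'$, and $B'$ be the result. Adding bids cannot improve a user's
rank, so $E'\cap N\sse E$. In particular, $B'$ is one of the blocks
in~\eqref{eq:topu}. Because $|E'|\ge|E|$, we have
$|E'\cap F|\ge|E\sm E'|$. Each user in $E\sm E'$ bids at most $r'$, and
so
\begin{equation}\label{eq:displace}
r'\cdot|E'\cap F|\ge b(E\sm E').
\end{equation}
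Each fake in $E'\cap F$ costs the BP at least $r'$: the BP pays its
critical bid if it is included, and burns its bid if it is not. The
total payment of the BP is therefore at least
\[
\underbrace{b((E\cap E')\sm B')}_{\text{omitted users}}
+\underbrace{r'\cdot|E'\cap F|}_{\text{fakes}}
\ \ge\ b((E\cap E')\sm B')+b(E\sm E')\ \ge\ b(E\sm B').
\]
Its utility is at most $\vbp(B')-b(E\sm B')$, which is at
most~\eqref{eq:topu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
Run the BP-first rule or the top-$m$ rule, with probability $1/2$ each.
By Lemmas~\ref{l:bpfirst} and~\ref{l:top} and by~\eqref{eq:opt}, the
expected welfare is at least $(M+U)/2\ge\OPT/2$. If $\vbp$ is constant,
both rules choose a block with user value $U$.
\end{proof}

\begin{remark}[MEV That Uses Little Space]\label{rem:small}
Suppose that there is a set of at most $\gamma m$ transactions,
$\gamma\in[0,1]$, such that every block containing it has BP value $M$.
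Filling the rest of such a block with the best users shows that the
BP-first rule has welfare at least $M+(1-\gamma)U$. If this rule is run
with probability $1/(1+\gamma)$, and the top-$m$ rule otherwise, the
expected welfare is at least $(M+U)/(1+\gamma)$. The incentive
properties do not depend on the supposition.
\end{remark}

\begin{remark}[Short Reports]
The BP need not publish its valuation. It can compute the outcome itself
and publish only the block and the fees. The protocol checks that
$0\le p_t\le b_t$. In the top-$k$ rule, it also checks admissibility and
that included bidders pay at least $r$, and it computes $q$. The proofs
of BPIC use no other restriction on the BP.
\end{remark}

\begin{remark}[Several BPs]
Suppose that there are several BPs, each of which values only a block
that it publishes itself. Sell the BP's role in the BP-first rule by a
second-price auction, and give its role in every other rule to a fixed
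BP. The role for sale is worth $\max_B\vbp(B)$ to a BP regardless of the
bids, so truthfulness remains dominant and the BP with the largest such
value wins. Theorem~\ref{t:half}, and Theorem~\ref{t:log} below, then
hold with respect to the best choice of both BP and block.
\end{remark}

\begin{remark}[Fake Bids by Users]\label{rem:sealed}
In the top-$m$ rule, a user might submit extra bids to influence the
BP's choice. Sealed bids remove this problem, at the cost of a dominant
strategy for the BP. Announce a fair coin. On one outcome, let the BP
choose any block for free. On the other, publish the $m$ highest sealed
bids and charge each the next highest bid. Whatever the BP submits, it
is optimal for a user to make a single truthful bid. On the second
outcome, \eqref{eq:displace} shows that the included user value plus the
fees of the fakes is at least $U$. A BP that best responds to the prior
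has expected value at least its expected fees, so the expected welfare
is again at least $\Ex[M+U]/2$.
\end{remark}

\subsection{A Harmonic Guarantee for Downward-Closed Blocksets}

For a general blockset, the highest bidders need not fit together, and
one fake can conflict with many users. The counting argument
behind~\eqref{eq:displace} then fails.

\begin{theorem}[Downward-Closed Blocksets]\label{t:log}
For every downward-closed blockset, there is a lottery over
deterministic DSIC and BPIC mechanisms with guarantee $1/(H_{m-1}+2)$.
\end{theorem}

The proof uses a rule that sets a price $r$ and collects it exactly $k$
times. The BP pays for each of the $k$ positions that it does not fill
with a bidder, so it gains nothing by filling one with a fake.

\begin{definition}[Quota-$k$ Rule]
Sort $S$ by decreasing bid. Let $E$ be the longest prefix that contains
no block of size $k+1$, and let $r$ be the highest bid in $S\sm E$ (or
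$0$ if $E=S$). Among the blocks with $B\cap S\sse E$, choose one that
maximizes $\vbphat(B)-r\cdot(k-|B\cap S|)$. Charge $r$ to each
transaction in $B\cap S$, and set $q=r\cdot(k-|B\cap S|)$.
\end{definition}

By downward closure, $B\cap S$ is a block contained in $E$. Hence
$|B\cap S|\le k$ and $q\ge 0$.

\begin{lemma}[Quota-$k$ Rule]\label{l:quota}
The quota-$k$ rule is DSIC and BPIC. If some block consists of $k+1$
users with value at least $a$ each, its welfare is at least $ka$.
\end{lemma}

\begin{proof}
If $E=S$, the outcome does not depend on the bids and all fees are zero.
Otherwise, let $t^*$ be the first transaction after $E$, and let $t$ be
an included bidder. As long as $t$ stays ahead of $t^*$, changing $b_t$
changes neither $E$ nor $r$, and so does not change the block. The rule
is therefore monotone, and the critical bid of $t$ is at most $r$. If
$t$ were included at some bid $z<r$, then the price at that bid would be
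at most $z$. Raising the bid back to $b_t$ would preserve that price, a
contradiction. So $r$ is the critical bid, and the rule is DSIC.

Fix the user bids, and let $E$, $r$, and $t^*$ be computed without
fakes. The truthful utility of the BP is
\begin{equation}\label{eq:quotau}
\max_{B\in\blocks:\ B\cap N\sse E}\ \{\vbp(B)-r\cdot(k-|B\cap N|)\}.
\end{equation}
This is nonnegative if $r=0$. If $r>0$, then $E\cup\{t^*\}$ contains a
block of size $k+1$. Removing $t^*$ leaves a block of size $k$ inside
$E$, so~\eqref{eq:quotau} is again nonnegative.

Let a deviation with fakes $F$ result in $E'$, $r'$, and $B'$. The set
$E'\cap N$ is a prefix of $N$ with no block of size $k+1$, so
$E'\cap N\sse E$. It follows that $B'$ is one of the blocks
in~\eqref{eq:quotau}. It also follows that $r'\ge r$, because $t^*$ (if
it exists) is not in $E'$. The BP pays
\[
r'\cdot(k-|B'\cap(N\cup F)|)+r'\cdot|B'\cap F|
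=r'\cdot(k-|B'\cap N|)\ge r\cdot(k-|B'\cap N|).
\]
Its utility is thus at most~\eqref{eq:quotau}, which proves BPIC.

Under truthful behavior, all utilities are nonnegative and the payments
total $kr$, so the welfare is at least $kr$. A block of $k+1$ users has
a member outside $E$, so $r\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Choose a rule with probability proportional to the following weights:
$1$ for the BP-first rule, $1$ for the top-$1$ rule, and $1/k$ for the
quota-$k$ rule, $k=1,\ldots,m-1$. The weights sum to $H_{m-1}+2$. Let
$a_1\ge\cdots\ge a_m$ be the user values in a block that attains $U$,
padded with zeros. If $a_{k+1}>0$, the first $k+1$ of these users form a
block. By Lemmas~\ref{l:bpfirst}, \ref{l:top}, and~\ref{l:quota}, the
weighted sum of the welfares of the rules is at least
\[
M+a_1+\sum_{k=1}^{m-1}\frac1k\cdot k\,a_{k+1}=M+U\ge\OPT.\qedhere
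\]
\end{proof}

\section{An Impossibility Result for All Protocols}\label{s:neg}

\subsection{Can a Richer Protocol Do Better?}

The guarantees above never count the value of the BP and that of the
users in the same outcome. One might expect a more elaborate design to
improve on them, especially with a weaker solution concept. To rule this
out, we allow an arbitrary game.

\begin{definition}[Protocol]\label{d:protocol}
A {\em protocol} has a strategy set for the BP and one for each
$t\in T$. It maps a set $S\sse T$, a strategy for each $t\in S$, and a
BP strategy to a distribution over outcomes. An outcome consists of a
block $B\in\blocks$ and real payments $(p_t)_{t\in S}$ and $q$ with
$q+\sum_{t\in S}p_t\ge0$.
\end{definition}

Each user chooses the strategy of its transaction. The BP chooses its
own strategy, a set $F\sse T\sm N$ of fakes, and their strategies, and
$S=N\cup F$. Rebates and charges to excluded transactions are allowed.

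\begin{definition}[Equilibrium]
A {\em prior} is a distribution over $N$, the user values, and $\vbp$.
Each user learns that it is present and learns its value. The BP learns
$N$ and $\vbp$. An {\em equilibrium} is a possibly mixed Bayes--Nash
equilibrium in which payments are integrable and every type of every
player has nonnegative expected utility.
\end{definition}

\begin{theorem}[No Protocol Does Better]\label{t:all}
For every sufficiently large $m$:
\begin{itemize}
\item[(a)] There are a set $T$ and a prior such that, for the size-limit
blockset, every equilibrium of every protocol satisfies
\[
\Ex[W(B)]\le\left(\frac12+O(m^{-1/5})\right)\Ex[\OPT].
\]
\item[(b)] There are a downward-closed blockset with maximum block size
$m$ and a prior such that every equilibrium of every protocol satisfies
\[
\Ex[W(B)]\le\frac{\Ex[\OPT]}{\ln m-O(\ln\ln m)}.
\]
\end{itemize}
In both priors, user values are i.i.d.\ and the BP's valuation is
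monotone.
\end{theorem}

\paragraph{Discussion.}
Truthful behavior is an equilibrium of every DSIC and BPIC mechanism, so
Theorems~\ref{t:half} and~\ref{t:log} are optimal up to lower-order
terms. Theorem~\ref{t:all} covers much more. The protocol can be
tailored to the prior, and the equilibrium can involve misreports and
fakes. A strategy can be a plan for a multi-round interaction in which a
trusted party decides who sees what, which includes ideal encryption and
trusted hardware.

Further parties, such as rival BPs or bidders in an order flow auction,
can be absorbed into the protocol by fixing their equilibrium
strategies. This requires that they learn about $N$ and the valuations
only through the protocol, and that they supply no subsidy (but see
Remark~\ref{rem:subsidy}). The proof also uses the assumption that
$\vbp$ is a function of the block, whoever assembles it.

\subsection{Two Constraints on Users' Payments}

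Both parts of Theorem~\ref{t:all} use priors of the following form.

\begin{definition}[Harmonic Prior]
Partition $T$ into $L$ {\em batches} $G_1,\ldots,G_L$ of $m$
transactions each, and let $Z=1+H_L$. Draw a set $A\sse\{1,\ldots,L\}$
with
\[
\Prb[|A|=0]=\frac1Z,\qquad \Prb[|A|=j]=\frac1{jZ}\quad(j=1,\ldots,L),
\]
uniformly among the sets of its size. The batches indexed by $A$ are
{\em real}, and $N$ is their union. User values are drawn independently
from a distribution $\dist$ with finite support. For fixed nonnegative
set functions $h$ and $\mu$, the BP's valuation is
\[
\vbp^A(B)=\underbrace{\sum_{g\notin A}h(B\cap G_g)}_{\text{own transactions}}
+\underbrace{\sum_{g\in A}\mu(B\cap G_g)}_{\text{MEV from users}}.
\]
\end{definition}

The BP's type is $A$. Write $P=\sum_{t\in N}p_t$ for the total payment
of the users, and $\bar h=\max_{B\in\blocks}\vbp^{\emptyset}(B)$. The
first lemma says that the users' payments and the MEV they create must
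nearly cover what their transactions would be worth to the BP if they
were its own.

\begin{lemma}[Users Must Outbid Their Imitators]\label{l:fake}
For a harmonic prior, every equilibrium of every protocol satisfies
\[
\Ex\Big[\sum_{g\in A}\big(h(B\cap G_g)-\mu(B\cap G_g)\big)\Big]
\le\Ex[P]+\frac{\bar h}{Z}.
\]
\end{lemma}

\begin{proof}
Let $u_j$ be the BP's expected equilibrium utility given $|A|=j$. For a
batch $g$ whose transactions all participate, define
\[
\Delta_g=h(B\cap G_g)-\mu(B\cap G_g)-\sum_{t\in G_g}p_t.
\]
Fix $j\in\{1,\ldots,L\}$, and consider the following deviation for a BP
of type $A$ with $|A|=j-1$. It picks $g\notin A$ uniformly at random. It
submits the transactions of $G_g$ as fakes, draws a value for each from
$\dist$, and has each follow the equilibrium strategy of a user with
that transaction and value. In all other respects, it follows the
equilibrium strategy of type $A'=A\cup\{g\}$. That strategy uses no
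fakes from $G_g$, so the deviation is well defined.

Given $A$ and $g$, the outcome has exactly its equilibrium distribution
for $A'$. In each outcome, the utility of the deviating BP equals the
utility of type $A'$ plus $\Delta_g$, because it values batch $g$ by $h$
instead of $\mu$ and makes that batch's payments. If $A$ is uniform
among sets of size $j-1$, then $A'$ is uniform among sets of size $j$,
and $g$ is uniform in $A'$. Since the deviation is not profitable for
any type,
\[
u_{j-1}\ge u_j+\frac1j\,\Ex\Big[\sum_{g\in A}\Delta_g\ \Big|\ |A|=j\Big],
\]
where the expectation is taken in equilibrium. Summing over $j$ and
using $1/j=Z\cdot\Prb[|A|=j]$ gives
\[
u_0-u_L\ge Z\cdot\Ex\Big[\sum_{g\in A}\Delta_g\Big].
\]
We have $u_L\ge0$. When $A=\emptyset$, all payments are the BP's and
their sum is nonnegative, so $u_0\le\bar h$.
\end{proof}

The second lemma is the standard virtual value bound~\cite{m81}, which
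we prove for completeness. Let $\dist$ put probability $f_i>0$ on $z_i$,
where $z_1<\cdots<z_n$. Define $\varphi(z_n)=z_n$ and
\[
\varphi(z_i)=z_i-(z_{i+1}-z_i)\cdot\frac{f_{i+1}+\cdots+f_n}{f_i}
\qquad(i<n).
\]

\begin{lemma}[What Users Are Willing to Pay]\label{l:virtual}
If user values are drawn independently from $\dist$, independently of
$N$ and $\vbp$, then every equilibrium of every protocol satisfies
$\Ex[P]\le\Ex[\sum_{t\in B\cap N}\varphi(v_t)]$.
\end{lemma}

\begin{proof}
Fix $t$ and condition on $t\in N$. Let $x_i$ and $y_i$ be the user's
inclusion probability and expected utility when its value is $z_i$. Its
beliefs do not depend on its value, and type $z_{i+1}$ can imitate type
$z_i$. Hence $y_{i+1}\ge y_i+(z_{i+1}-z_i)x_i$. Together with
$y_1\ge0$, this gives
\[
\sum_i f_iy_i\ge\sum_{i<n}(z_{i+1}-z_i)(f_{i+1}+\cdots+f_n)\,x_i.
\]
The user's expected payment is thus
$\sum_if_i(z_ix_i-y_i)\le\sum_if_i\varphi(z_i)x_i$. Multiply by
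$\Prb[t\in N]$ and sum over $t$.
\end{proof}

\subsection{Both Guarantees Are Optimal}

In the instance for part~(a), the users and the BP each have almost
enough value to pay for the users' blockspace. The BP's share
materializes only if an entire bundle of users is included. A complete
bundle also includes its zero-value members, and so the other members
can claim to have value zero instead of contributing.

\begin{proof}[Proof of Theorem~\ref{t:all}(a)]
For $\eps\in(0,1/2)$, set
\[
\theta=1-\eps,\qquad L=\lceil e^{1/\eps^2}\rceil,\qquad
d=\lceil 8\eps^{-3}\ln(L/\eps^2)\rceil=O(\eps^{-5}).
\]
Choose $\eps=\Theta(m^{-1/5})$ so that $d\le m$. Note that
$Z\ge\eps^{-2}$. Partition each batch into {\em bundles} of at least $d$
transactions.

We use the harmonic prior in which a user has value $0$ with probability
$\eps$ and value $\theta$ otherwise. Thus $\varphi(\theta)=\theta$ and
$\varphi(0)=\theta-\theta/\eps$. Let $h(X)=|X|$, so that $\bar h=m$. Let
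$\mu(X)$ be $\theta$ times the total size of the bundles contained
in~$X$.

Fix a protocol and an equilibrium. Let $R=|B\cap N|$, let $C\le R$ be
the total size of the real bundles contained in $B$, and let $J$ be the
number of zero-value users in $B$. Lemmas~\ref{l:fake}
and~\ref{l:virtual} give
\begin{equation}\label{eq:a1}
\Ex[R-\theta C]\ \le\ \Ex[P]+\eps^2m\ \le\
\Ex[\theta R-\theta J/\eps]+\eps^2m.
\end{equation}

Call a real bundle {\em atypical} if less than a $(1-\eps/2)\eps$
fraction of its users have value zero. By the Chernoff bound, this has
probability at most $e^{-\eps^3d/8}\le\eps^2/L$. There are at most $Lm$
users, so the total size $Y$ of the atypical bundles satisfies
$\Ex[Y]\le\eps^2m$. In every outcome,
\[
J/\eps\ge(1-\eps/2)(C-Y).
\]
Substituting into~\eqref{eq:a1} and using $C\le R$, we obtain
\[
\eps^2m\ \ge\
\Ex\Big[\eps R-\frac{\theta\eps}{2}\,C-\theta\Big(1-\frac\eps2\Big)Y\Big]
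\ \ge\ \frac\eps2\,\Ex[R]-\eps^2m.
\]
Hence $\Ex[R]\le4\eps m$. The BP's value is at most $m$ and the users'
value is at most $R$, so
\[
\Ex[W(B)]\le(1+4\eps)m.
\]

On the other hand, there is a real batch with probability at least
$1-\eps^2$. The first real batch is a block with BP value $\theta m$ and
expected user value $\theta^2m$. Therefore
$\Ex[\OPT]\ge(1-\eps^2)(\theta+\theta^2)m=(2-O(\eps))m$, and the ratio
is at most $1/2+O(\eps)$.
\end{proof}

For fixed $\eps$, the same proof gives the bound $1/2+O(\eps)$ with
$O(m)$ transactions and bundles of constant size.

In the instance for part~(b), different batches conflict. The value of a
batch exceeds the revenue that can be raised from it by a factor of
about $\ln m$.

\begin{proof}[Proof of Theorem~\ref{t:all}(b)]
Set
\[
\ell=\ln m,\qquad\eps=1/\ell,\qquad D=\lfloor m/\ell^6\rfloor,\qquad
L=\lceil e^{\ell^3}\rceil,
\]
so that $Z\ge\ell^3$. A set is a block if it is contained in a single
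batch. We use the harmonic prior with user values in $\{1,\ldots,D\}$
and $\Prb[v_t\ge i]=1/i$. The mean value is $H_D$. For $i<D$ we have
$f_i=1/(i(i+1))$ and $\varphi(i)=0$, while $\varphi(D)=D$. Let $\mu=0$,
let $h(\emptyset)=0$, and let $h(X)=(1+2\eps)m$ for nonempty $X$. Then
$\bar h=(1+2\eps)m$.

Call a real batch {\em atypical} if more than $(1+\eps)m/D$ of its users
have value $D$, or if its total value exceeds $2mH_D$. By Chernoff
bounds, these events have probability at most $e^{-\eps^2m/(3D)}$ and
$e^{-mH_D/(3D)}$, and both quantities are at most $e^{-\ell^4/3}$. The
probability that some batch is atypical is thus at most
$2Le^{-\ell^4/3}\le m^{-2}$ for large $m$. The total value and the total
virtual value of a block's users are at most $mD\le m^2$, so this event
contributes at most $1$ to the expectation of either.

Fix a protocol and an equilibrium, and let $x=\Prb[B\cap N\ne\emptyset]$.
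Lemma~\ref{l:virtual} gives
\begin{equation}\label{eq:b1}
\Ex[P]\le(1+\eps)mx+1,
\end{equation}
while Lemma~\ref{l:fake} gives
$(1+2\eps)mx\le\Ex[P]+(1+2\eps)m/\ell^3$. Together these imply
$x=O(\ell^{-2})$. It follows that
\begin{equation}\label{eq:b2}
\Ex[W(B)]\le(1+2\eps)m+2mH_D\,x+1=(1+O(1/\ell))\,m.
\end{equation}
Considering the first real batch shows that
$\Ex[\OPT]\ge(1-\ell^{-3})mH_D\ge(\ell-O(\ln\ell))\,m$. Dividing
completes the proof.
\end{proof}

\begin{remark}[Subsidies]\label{rem:subsidy}
The ban on minting was used only to bound $u_0$. If the BP can receive a
subsidy of up to $\Lambda m$, such as a block reward, then
Lemma~\ref{l:fake} holds with $\bar h+\Lambda m$ in place of $\bar h$.
For every constant $\Lambda$, Theorem~\ref{t:all} remains true, with
$L=\lceil e^{(1+\Lambda)/\eps^2}\rceil$ in part~(a).
\end{remark}

\begin{remark}[Downward Closure Is Needed]\label{rem:general}
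Without downward closure, every protocol can lose a polynomial factor.
Lemmas~\ref{l:fake} and~\ref{l:virtual} hold for all blocksets. Let the
blocks be the empty set and the $L=\lceil e^{m^{1/3}}\rceil$ complete
batches. Let values be uniform on $\{0,1\}$, so that $\varphi=\pm1$. Let
$\mu=0$, and let $h$ be $3m^{2/3}$ on a batch and $0$ on the empty set.
By Hoeffding's inequality, every real batch has total virtual value at
most $2m^{2/3}$, except with probability $Le^{-2m^{1/3}}\le1/m$. With
$x$ as above, the lemmas give $3m^{2/3}x\le2m^{2/3}x+1+3m^{1/3}$. So
$x=O(m^{-1/3})$ and $\Ex[W(B)]=O(m^{2/3})$, whereas
$\Ex[\OPT]=\Omega(m)$.
\end{remark}

\section{The Need for Randomization and Censorship Resistance}

Section~\ref{s:neg} shows that adding to our model cannot improve the
worst-case guarantees. We now show that removing either the coin or the
protection of bids destroys them. If the BP can hide all bids and
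publish the empty block at no charge, then its truthful expected utility
must always be at least $\vbp(\emptyset)$. We say that a mechanism with
this property {\em tolerates censorship}.

\begin{theorem}[Both Ingredients Are Necessary]\label{t:necessary}
Consider a size-limit blockset with $|T|>m\ge1$. A DSIC and BPIC
mechanism has no positive guarantee if either:
\begin{itemize}
\item[(a)] it is deterministic; or
\item[(b)] it tolerates censorship.
\end{itemize}
\end{theorem}

\paragraph{Discussion.}
Part~(a) shows that, in the presence of fake bids, the welfare
impossibility of~\cite{bgr23} survives both BP reports and bid-dependent
validity. Its proof repeats the attack of Example~\ref{ex:vcg} to take
over the block one position at a time. Part~(b) is a version of the
known impossibility of prior-free bilateral trade (see,
e.g.,~\cite{dfllr}).

\begin{proof}[Proof of Theorem~\ref{t:necessary}]
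Call the negative of the BP's total payment its {\em income}. Both parts
use the following observation. For fixed user bids, the expected income
from any BP strategy is at most the expected total fee that users pay
when the BP reports the zero valuation and submits no fakes. Indeed,
BPIC for the zero valuation says that this report maximizes income, and
no money is minted.

For part~(a), suppose that a deterministic mechanism has guarantee
$\rho>0$. Name $m+1$ of the transactions $1,\ldots,m+1$. For
$i=m+1,m,\ldots,1$, define
\[
\sigma_i=\sum_{j>i}w_j,\qquad c_i=1+(1+1/\rho)\sigma_i,\qquad
w_i=1+(c_i+\sigma_i)/\rho.
\]
In {\em world $i$}, the users are $i,\ldots,m+1$, and user $j$ has value
and bid $w_j$. If the BP reports zero in world~$i$, the guarantee forces
the inclusion of user~$i$ at every bid above $\sigma_i/\rho$. By DSIC,
this user pays at most $\sigma_i/\rho$, and the others pay at most
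$\sigma_i$ in total. By the observation, every BP strategy in world~$i$
has income less than $c_i$.

Let $\chi_i(B)$ be $1$ if $\{1,\ldots,i\}\sse B$ and $0$ otherwise. We
claim that, in world~$i$, the BP has a strategy that achieves
$\chi_{i-1}(B)=1$ with nonnegative income. For $i=1$, it can report
zero.

Assume the claim for $i$, and let the BP truthfully report the valuation
$c_i\chi_{i-1}$ in world~$i$. By BPIC, its utility is at least $c_i$.
Its income is less than $c_i$, so the block contains $1,\ldots,i-1$ and
the income is nonnegative. The block also contains $i$, since otherwise
the welfare would be at most $c_i+\sigma_i<\rho w_i$. Thus
\begin{equation}\label{eq:step}
\text{in world $i$, the report $c_i\chi_{i-1}$ achieves $\chi_i(B)=1$
with nonnegative income.}
\end{equation}

If $i\le m$, consider next the valuation $V\chi_i$ in world~$i$, where
$\rho V>\sum_jw_j$. The guarantee forces $\chi_i(B)=1$, whether user~$i$
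bids $w_i$ or $0$. By DSIC, user~$i$ pays nothing. By BPIC
and~\eqref{eq:step}, the BP has utility at least $V$, and so has
nonnegative income. In world $i+1$, the BP can reproduce this outcome by
reporting $V\chi_i$ and submitting $i$ as a fake with bid $w_i$. This
proves the claim for $i+1$.

By induction, \eqref{eq:step} holds for $i=m+1$. This gives a block with
$m+1$ transactions, a contradiction.

For part~(b), let there be a single user. Let $x(v)$ and $p(v)$ be its
inclusion probability and expected fee when it bids $v$ and the BP
reports zero. DSIC implies that $x$ is nondecreasing, and that
$vx(v)-p(v)\ge vx(z)-z$ for every $z\ge 0$. Hence
$p(v)/v\le x(v)-x(z)+z/v$. Letting $v$ and then $z$ tend to infinity
shows that $p(v)/v\to0$.

Fix $\eta>0$. Let the user have value $v$, and let the BP have value
$\eta v$ for the empty block and $0$ for every other block. The BP's
expected utility is at least $\eta v$, and its expected income is at
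most $p(v)$. Therefore $\eta v\cdot\Prb[B\ne\emptyset]\le p(v)$, and the
expected welfare is at most $\eta v+p(v)/\eta$. Since $\OPT\ge v$,
letting $v\to\infty$ shows that the guarantee is at most $\eta$. This
holds for every $\eta>0$.
\end{proof}

\section{Future Directions}

The results above determine the worst-case welfare that is compatible
with an active BP. Two directions remain open.

\paragraph{Stronger incentive properties.}
Our rules rely on a BP that is indifferent to the burned fees of users,
and a side payment could break that indifference. What is the best
equilibrium guarantee of a collusion-proof protocol with an active BP?
Can the guarantee $1/2$ be attained with dominant strategies for all
parties when users can also submit fakes?

\paragraph{Structured markets.}
Theorem~\ref{t:all} shows that better guarantees require assumptions
about the market, and its proof suggests which ones. Part~(a) uses MEV
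that depends on many users at once, and we do not know the optimal
equilibrium guarantee for additive BP valuations. Both parts use
uncertainty about the number of users across many scales. It would be
useful to know how quickly the guarantee improves as that uncertainty
shrinks, or when rival BPs can independently tell which transactions are
real.

\end{document}
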